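# Weak kicks in a well: Fate of the KAM tori and the speed of transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically kicked particle in an infinite square well obeys a standard map whose force jumps at the wall. The approximate stability theory of its tori is replaced here by a rigorous one, valid at any field strength at which the torus exists. A single number $\kappa$, the jump times the frequency shear at the wall, governs the outcome. For small $\kappa>0$ the torus becomes a hyperbolic strip with exponent $\sqrt\kappa$, which almost every orbit leaves. For small $\kappa<0$, under a nondegeneracy condition, stable islands asymptotically fill at least $3\ln2-\pi^2/8\approx0.8457$ of the strip. For a positive jump, orbits of linearly growing momentum exist at every field strength $K$, and the largest acceleration is of exact order $K^{3/2}$ as $K\to0$.

PACS numbers: 05.45.Ac, 45.05.+x

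Keywords: Chaos, KAM tori, discontinuous maps

## I. INTRODUCTION

Area preserving maps with a discontinuous force lie outside KAM theory, and most of what is known about them concerns the piecewise linear sawtooth map. Its ordered orbits can be written down explicitly [1]. In the hyperbolic range it is ergodic [2], and its transport has been described through resonances [3]. In the elliptic range it displays an intricate packing of islands [4].

Sankaranarayanan, Lakshminarayan and Sheorey [5] found a nonlinear relative of this map in a kicked particle in a well. They observed that KAM tori turn chaotic on one side of each integer ratio of well width to wavelength, and break into islands on the other. They explained this by replacing the linearized force with its uniform average. That theory is approximate and does not address nonlinear stability. It also leaves unexplained a reversal of the criterion inside the main resonance. Accelerator modes were later studied for $K\ge2\pi$ [6].

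In this Letter we derive the exact criterion and prove what happens on each side of it. The same criterion accounts for the reversal. We also determine the order of the fastest possible weak field transport.

The closest rigorous work that we know is of two kinds. De Simoi and Dolgopyat [7] obtained a hyperbolic/elliptic dichotomy for piecewise smooth Fermi–Ulam models at high energy, by reduction to a sawtooth map of fixed parameter. Here the effective parameter tends to zero, and orbits of unbounded period must be controlled together. Du [8], using variational methods of the kind developed by Mather [9], proved linear momentum growth for $C^{1,\alpha}$-generic potentials. Our accelerating orbits rest on the same idea, that of altering the force only where minimizers do not go. We obtain an explicit rate for the given map, and a matching upper bound.

## II. KICKED PARTICLE IN A WELL

Let $K>0$ be the scaled field strength and $R>0$ the ratio of well width to wavelength. The motion reduces [5] to the generalized standard map $T$,

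$$J_{n+1}=J_n+f(x_n),\qquad x_{n+1}=x_n+J_{n+1},\tag{1}$$

where $f$ has period 1 and $f(x)=(K/2\pi)\sin2\pi R(x-\frac12)$ for $0\le x<1$. The walls are at integer $x$, and

$$f(0^\mp)=\pm\Delta/2,\qquad \Delta=(K/\pi)\sin\pi R .$$

The stability window proposed in [5] is $-4<\Delta<0$.

Let $R$ be non-integer, with nearest integer $k$, and put $F(x)=(K/2\pi)\sin2\pi k(x-\frac12)$. On $[0,1)$ we have $f=F+\Delta g$, where

$$g(x)=\frac{\sin2\pi R(x-\frac12)-\sin2\pi k(x-\frac12)}{2\sin\pi R}.$$

For bounded $R$, each derivative of $g$ is uniformly bounded on compact sets. Also $g(1-x)=-g(x)$, $g(0)=-\frac12$ and $g''(0)=2\pi^2R^2$.

Set $y=J+F(x)/2$. Then $T=T_0G$, where $T_0$ is the smooth standard map with force $F$ and $G(x,y)=(x,y+\Delta g(\{x\}))$. Braces denote the fractional part. The reflection $\iota(x,y)=(-x,y)$ conjugates $T_0$ to its inverse.

By a *torus* we mean an embedded invariant circle of $T_0$ with parametrization $x=u(\phi)$, $y=\frac12[u(\phi+\omega)-u(\phi-\omega)]$. Here $\omega$ is Diophantine, and $u$ is a smooth odd solution of

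$$u(\phi+\omega)-2u(\phi)+u(\phi-\omega)=F(u(\phi)).$$

We allow two types.

- *Rotational:* $u(\phi+1)=u(\phi)+1$ and $u'>0$. Every rotational KAM circle has this form, since uniqueness of the circle of given irrational frequency makes it symmetric.
- *Librational:* $u(\phi+1)=-u(\phi)$, $0<u<\frac12$ on $(0,1)$, and $u'(0)>0$. These surround the fixed point on the wall, inside the main resonance.

The shift $\phi\to\phi+1$ is realized by a symmetry $\Sigma$ of $T$. It is the unit translation for the first type and $(x,y)\to(-x,-y)$ for the second.

To define the twist we use the usual adapted frame [10]. Put $\mathbf e_1(\phi)=(u'(\phi),u'(\phi+\omega))$, and take $\mathbf e_2\perp\mathbf e_1$ with $\det(\mathbf e_1,\mathbf e_2)=1$. The matrix

$$A(\phi)=\begin{pmatrix}0&1\\-1&2+F'(u(\phi))\end{pmatrix}$$

sends $\mathbf e_1(\phi-\omega)$ to $\mathbf e_1(\phi)$, and $\mathbf e_2(\phi-\omega)$ to $\mathbf e_2(\phi)+\sigma(\phi)\mathbf e_1(\phi)$ for some 1-periodic $\sigma$. Define

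$$\tau=\int_0^1\sigma\,d\phi,\qquad \kappa=\Delta\,\tau\,u'(0),\qquad \beta=\frac{u'''(0)}{u'(0)}-4\pi^2R^2u'(0)^2 .\tag{2}$$

For a rotational torus, replacing $\mathbf e_2$ by $(0,1/u')$ gives $\tau=\int_0^1d\phi/[u'(\phi)u'(\phi+\omega)]>0$.

## III. DYNAMICAL FEATURES

**Theorem 1.** Fix $K$ and a torus with $\tau\neq0$, and let $R\to k$. Let $\mathcal S$ be the closed strip about the torus, of width of order $|\Delta|^{1/4}$, defined in Sec. III A.

(a) Along every orbit segment of $n$ steps in $\mathcal S$,

$$\ln\|DT^n\|=n\Big[\sqrt{\max(\kappa,0)}+o\big(\sqrt{|\kappa|}\big)\Big]+O\big(\ln|\kappa|^{-1}\big).$$

(b) If $\kappa>0$, the orbits that stay in $\mathcal S$ are uniformly hyperbolic, and almost every orbit leaves $\mathcal S$.

(c) If $\kappa<0$ and $\beta$ stays away from zero, elliptic islands bounded by invariant curves fill at least a fraction $c_*-o(1)$ of $\mathcal S$, where

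$$c_*=3\ln2-\pi^2/8=0.8457\ldots$$

(d) If $\kappa<0$ and the torus is rotational, $\mathcal S$ contains no well-ordered orbit with irrational rotation number, and none with period above $(\pi+o(1))/\sqrt{|\kappa|}$.

An orbit is well ordered if its translates $x_{n+i}+j$ do not cross. The estimates are uniform as $\Delta\to0$ for bounded $R$, over any family of tori with $\tau\ne0$ and a common Diophantine condition that is compact in $(K,\omega,u)$, with the $C^\infty$ topology on $u$.

**Corollary.** As $K\to0$, uniformly for bounded $R$ with $\sin\pi R<0$, stable islands fill at least a fraction $c_*-o(1)$ of the whole phase space.

We shall see that $\tau u'(0)$ is the derivative of the frequency with respect to momentum at the wall. On rotational tori it is positive, which confirms the sign rule of [5] and corrects its coefficient. On librational tori whose frequency decreases outwards, as for a pendulum, it is negative. The rule is then reversed, as observed in [5].

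**Theorem 2.** Let $K,R>0$ be arbitrary, and put $\mathcal V=2K(R+1)$.

(a) There is an absolute constant $C$ such that every orbit satisfies

$$|J_n-J_0|\le C\big(\mathcal V^{1/2}+\mathcal V^{3/2}n\big),\qquad n\ge0 .$$

(b) Suppose $\Delta>0$. For every real sequence $(c_n)_{n\in\mathbb Z}$ with

$$|c_{n+1}-c_n|\le\frac{\Delta^2}{5\sqrt{KR(KR+4)}},$$

there is an orbit with $|J_n-c_n|\le\frac12$ for all $n$.

Thus at fixed $R$ with $\sin\pi R>0$, the largest acceleration lies between two positive multiples of $K^{3/2}$ as $K\to0$.

### A. Stability of the tori

*Coordinates.* We seek $U(\phi,\nu)=u(\phi)+\sum_{j=1}^5(\nu-\omega)^ju_j(\phi)$ such that

$$U(\phi+\nu,\nu)-2U(\phi,\nu)+U(\phi-\nu,\nu)-F(U(\phi,\nu))=O((\nu-\omega)^6).\tag{3}$$

The $u_j$ are to be odd, and periodic or antiperiodic according to the type of torus. At order $j$ the equation is

$$u_j(\phi+\omega)+u_j(\phi-\omega)-[2+F'(u)]u_j(\phi)=b_j(\phi),$$

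with $b_j$ known and odd. Writing $(u_j(\phi),u_j(\phi+\omega))=v_1\mathbf e_1+v_2\mathbf e_2$ turns it into

$$v_2(\phi)-v_2(\phi-\omega)=u'b_j,\qquad v_1(\phi)-v_1(\phi-\omega)=\sigma(\phi)v_2(\phi-\omega)+\text{known terms}.$$

The function $u'b_j$ is odd and so has zero mean. Since $\tau\neq0$, the free constant in $v_2$ removes the mean in the second equation. Both equations then have smooth solutions, because $\omega$ is Diophantine. We keep the odd part of the resulting $u_j$.

Define the chart

$$\Phi(\phi,\nu)=\big(U(\phi,\nu),\tfrac12[U(\phi+\nu,\nu)-U(\phi-\nu,\nu)]\big).$$

By (3), $T_0$ acts in it as $(\phi,\nu)\mapsto(\phi+\nu,\nu)+O((\nu-\omega)^6)$. The walls are the lines $\phi\in\mathbb Z$, and $\iota$ acts as $\phi\to-\phi$.

To find the Jacobian, let $\mathbf p=\partial_\nu(U(\phi,\nu),U(\phi+\nu,\nu))$ at $\nu=\omega$. By (3), $A(\phi)\mathbf p(\phi-\omega)=\mathbf p(\phi)+\mathbf e_1(\phi)$. Hence the $\mathbf e_2$ component of $\mathbf p$ is constant, and averaging the other component shows that this constant is $1/\tau$. So on the torus

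$$\det D\Phi=\det(\mathbf e_1,\mathbf p)=1/\tau,\qquad \partial\nu/\partial y=\tau u'(\phi).$$

Put $w=|\Delta|^{1/4}$ and $\alpha=\sqrt{|\kappa|}$, and let $\mathcal S=\Phi\{|\nu-\omega|\le w\}$. One kick changes $\nu$ by $O(\Delta)$. An orbit starting in the middle half of $\mathcal S$ therefore stays in $\mathcal S$ for at least of order $|\Delta|^{-3/4}\gg1/\alpha$ kicks.

Let $G_m$ be the analytic continuation of $G$ from the cell $m<\phi<m+1$, and call $T_0G_m$ the $m$th branch. Write $\nu=\nu_0+\alpha Y$ with $|\nu_0-\omega|\le w$. For $|\nu-\omega|\le2w$ and $-1\le\phi-m\le2$, this branch is

$$\phi'=\phi+\nu_0+\alpha Y+O(\alpha w),\qquad Y'=Y+\alpha\,\mathrm{sgn}(\kappa)\,h(\phi-m)+O(\alpha w),\tag{4}$$

where $h=g(u)u'/u'(0)$. The error bounds hold for all derivatives in $(\phi,Y)$.

We have $h(1-\phi)=-h(\phi)$, $h(0)=-\frac12$ and $h''(0)=-\beta/2$. Consequently

$$H(\xi)=\int_0^1h(\phi+\xi)\,d\phi=\xi+\frac\beta6\xi^3+O(\xi^5).\tag{5}$$

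*Averaging.* Fix $\varepsilon>0$. There is an $N$ such that, for small $\Delta$, any $N$ consecutive terms of a sequence with $\phi_{n+1}-\phi_n=\omega+O(w)$ have discrepancy below $\varepsilon$ modulo 1. By Koksma's inequality, the average of $h^{(j)}(\{\phi_n\}+\xi)$ over these terms is $H^{(j)}(\xi)+O(\varepsilon)$.

So along any orbit in $\mathcal S$, the Jacobian of $N$ steps in the variables $(\phi,Y)$ is

$$I+N\alpha\left[\begin{pmatrix}0&1\\ \mathrm{sgn}\,\kappa&0\end{pmatrix}+O(\varepsilon)\right].\tag{6}$$

By the mean value theorem, a matrix of the same form propagates the difference of two orbits that visit the same cells. Since $\varepsilon$ is arbitrary, for $\kappa<0$ and bounded $n\alpha$ the $n$ step matrix is $\Omega(n\alpha)+o(1)$, where

$$\Omega(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}.$$

*Periodic orbits.* Let $\kappa<0$ and fix a small $\eta>0$. Take a reduced fraction $p/q$ within $w$ of $\omega$, such that $t=q\alpha$ lies in $(0,\pi)$ at distance at least $\eta$ from $0$, $\pi/2$, $2\pi/3$ and $\pi$. Put

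$$\psi_n=(np+\tfrac12)/q,\qquad m_n=\lfloor\psi_n\rfloor,\qquad \nu_0=p/q,\qquad \phi_n=\psi_n+\xi_n .$$

Apply the branches $m_0,m_1,\ldots$ in turn, without yet asking whether the points lie in these cells. By (4), a block of $N$ steps sends $\zeta=(\xi,Y)$ to

$$\zeta+N\alpha[(Y,-H(\xi))+O(\varepsilon)],$$

in every $C^r$ norm on a fixed small disc. The same is true of the time $N\alpha$ map of

$$\dot\xi=Y,\qquad\dot Y=-H(\xi).\tag{7}$$

Gronwall's inequality, applied to the maps and their derivatives, shows that the first $n\le q$ steps differ from the time $n\alpha$ map of (7) by $o(1)$ in $C^r$.

Let $P$ be the $q$ step map. Since $\Omega(t)-I$ has a bounded inverse, $P$ has a unique fixed point in a fixed smaller disc. This gives a periodic sequence $z_n$ with $\zeta_n=o(1)$. We must show that it is an orbit of $T$.

Choose integers $s,l$ with $sp=lq-1$. Then

$$\psi_{n+s}-l=\psi_n-1/q,\qquad l-\psi_{s-n}=\psi_n .$$

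Because $\iota G_m\iota=G_{-1-m}^{-1}$, the reflected sequence $\Sigma^l\iota G_{m_{s-n}}z_{s-n}$ follows the branches $l-1-m_{s-n}=m_n$. It is periodic and also has $\zeta_n=o(1)$, so by uniqueness it equals $z_n$. In particular,

$$\phi_s-l=-\phi_0+O(\Delta).\tag{8}$$

Next consider the gaps $d_n=(\phi_n-\phi_{n+s}+l,\ Y_n-Y_{n+s})$. The two sequences being compared use the same branch unless $q$ divides $n$. At $n=0$ they use the branches $0$ and $-1$, on which $h$ is $-\frac12+o(1)$ and $\frac12+o(1)$ respectively. Thus

$$d_n=[\Omega(n\alpha)+o(1)]d_1\quad(1\le n\le q),\qquad d_1=[I+O(\alpha)]d_0+\alpha(0,1)+o(\alpha).$$

Solving with $d_q=d_0$ gives

$$\phi_n-\phi_{n+s}+l=\frac{\alpha}{2\sin(t/2)}\big[\cos(n\alpha-t/2)+o(1)\big],\qquad0\le n\le q.\tag{9}$$

This is the analogue of the Green function solution of the sawtooth map [1].

All these gaps are positive, so the points $\phi_n+\mathbb Z$ have the same order as the points $\psi_n+\mathbb Z$. By (8), the gap at $n=0$ is centred on the wall up to $O(\Delta)$. Hence every $\phi_n$ lies in its prescribed cell, at distance at least $(1-o(1))\rho$ from the walls, where

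$$\rho=\frac\alpha4\cot\frac t2 .$$

So $z_n$ is an orbit of $T$.

*Islands.* The map $P$ preserves a smooth area, and its multipliers are $e^{\pm i(t+o(1))}$. They stay away from the resonances of order at most four.

By (5), an oscillation of (7) with amplitude $r$ has frequency $1+\beta r^2/16+\cdots$. The first Birkhoff coefficient depends continuously on the 3-jet of the map, so for $P$ it is $t\beta/16+o(1)$.

Pass to normal form about the fixed point, by a change of variables whose linear part is $I+o(1)$, and rescale the radius by $\rho$. On a fixed annulus, $P$ is then a twist of size comparable to $\rho^2$, with a remainder $o(\rho^2)$ in $C^r$.

Moser's small twist theorem [11] says that such a map, if it has the intersection property, has an invariant curve in any prescribed subannulus once the twist is small enough. The threshold does not depend on the constant part of the rotation. The intersection property follows here from area preservation. We obtain an invariant curve between the radii $(1-2\eta)\rho$ and $(1-\eta)\rho$.

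The intermediate steps have derivative $\Omega(n\alpha)+o(1)$, so the images of the enclosed disc avoid the walls. They form an invariant chain of $q$ islands of $T$. Distinct islands have distinct itineraries and are therefore disjoint. Per unit of $\phi$, the chain has area at least

$$(1-O(\eta))\,q\,\pi\rho^2\frac{\alpha}{|\tau|}=(1-O(\eta))\frac{\pi\alpha^2}{16|\tau|}\,t\cot^2\frac t2 .\tag{10}$$

Let $\mathcal I\subset[\omega-w,\omega+w]$ be an interval of length at least $w$. It contains $|\mathcal I|\varphi(q)+O(q^{1/4})$ reduced fractions of denominator $q$, where $\varphi$ is Euler's function. Each chain lies within $o(\alpha)$ of $\nu=p/q$, so the loss at the ends of $\mathcal I$ is negligible. The error term contributes an area $O(\alpha^{3/4})=o(w)$.

Sum (10) using $\sum_{q\le Q}\varphi(q)\sim3Q^2/\pi^2$, divide by the area $|\mathcal I|/|\tau|$, and then let $\eta\to0$. The fraction covered is asymptotically at least

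$$\frac3{8\pi}\int_0^\pi t^2\cot^2\frac t2\,dt=\frac3\pi\Big(\pi\ln2-\frac{\pi^3}{24}\Big)=c_* .$$

This proves (c).

For the Corollary, consider the $\omega\in(0,1)$ with $|m\omega-l|\ge\gamma/m^2$ for all integers $m\geq1$ and $l$. They have measure $1-O(\gamma)$. For small $K$ the KAM theorem [11] gives each of them a rotational torus with $u-\mathrm{id}=O(K)$ in every $C^r$. Then $\tau=1+O(K)$ and $\beta=-4\pi^2R^2+O(K)$.

Cover these frequencies by disjoint intervals $[\omega_i,\omega_i+w)$, choosing each $\omega_i$ as the least one not yet covered. Apply the count to each interval. Chains with different rotation numbers are disjoint, so the areas add. Letting $\gamma\to0$ completes the proof.

*End of the hierarchy.* Suppose two distinct orbits in $\mathcal S$ share their cells for $(\pi+\eta)/\alpha$ steps. By (6) their difference turns through more than $\pi$, so they cross.

Adjacent translates of a well-ordered orbit of period $q$ share their cells for $q-1$ steps. For an irrational rotation number, some two translates share their cells for any prescribed time, since there are only finitely many itineraries of a given length up to translation. This proves (d).

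In particular, the limiting golden mean chain contemplated in [5] does not exist in $\mathcal S$ as a well-ordered orbit. For the values $K=0.1$, $R=1.05$ used there, the asymptotic cutoff $\pi/\alpha$ is about 44. The periods listed there are $5,8,13,21,34$.

### B. Lyapunov exponents

For $\kappa<0$, the matrix (6) has norm $1+O(N\alpha\varepsilon)$. For $\kappa>0$ it has positive entries, and it multiplies the sum of the components of a positive vector by $1+N\alpha(1+O(\varepsilon))$. Returning to the original variables changes $\ln\|DT^n\|$ by $O(\ln\alpha^{-1})$. This proves (a).

Let $\kappa>0$. The matrix (6) strictly preserves and expands the cone of slopes $[\frac12,2]$, and its inverse does the same for $[-2,-\frac12]$. This gives uniform hyperbolicity, with invariant directions transverse to the walls.

Moreover, products of $1\le j\le N$ steps have a positive first row. Hence, for each $n\ne0$,

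$$|\partial\phi_n/\partial Y_0|\ \text{ is bounded below on orbits in }\mathcal S.\tag{11}$$

It remains to prove escape. We use an argument of Hopf type, in which the jump forces a trapped set to climb along the wall.

Let $\Lambda$ consist of the points whose whole orbit lies in $\mathcal S$ and misses the walls. By Poincaré recurrence, almost every point whose past or future approaches $\mathcal S$ belongs to $\Lambda$. It thus suffices to show that $\Lambda$ has zero area. Suppose that it has positive area.

We use two standard facts about piecewise smooth hyperbolic maps [12], together with their analogues for stable curves.

1. There are $C$ and $\chi<1$ with the following property for small $r$. If $z\in\Lambda$ and $T^{-n}z$ is farther than $Cr\chi^n$ from the walls for all $n\ge1$, then $z$ has an unstable curve extending a distance $r$ on both sides.
2. These curves form an absolutely continuous family. In particular, if the curves through a set of positive area cross the wall, their union has area at least $cr$ in each one-sided $r$-neighbourhood of it, for some $c>0$ and all small $r$.

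By recurrence, the union of these curves lies in $\Lambda$ up to a null set.

Say that a set $E$ *reaches height $b$ from the left* if

$$\limsup_{r\to0}\,r^{-1}\,\mathrm{area}\big(E\cap\{-r<x<0,\ J>b\}\big)>0,$$

and similarly from the right.

First, $\Lambda$ reaches some height. By the Borel–Cantelli lemma, almost every point of $\Lambda$ has an unstable curve, and almost every such curve lies in $\Lambda$ up to zero length. Its images stay in $\mathcal S$ and grow exponentially until they cross a wall. Fact 2 then applies.

Second, if $\Lambda$ reaches height $b$ from one side, it reaches every $b'<b$ from both sides. To see this, consider the points of $\Lambda$ within $r$ of the wall whose $n$th preimage is within $C'r\chi^n$ of a wall, for a large fixed $C'$.

By (11), their area is $O(r^2)$ for each fixed $n$. By area preservation it is also $O(r\chi^n)$, uniformly in $n$. The total over $n\ge1$ is therefore $o(r)$. So for suitable small $r$, a set of positive area has unstable curves crossing the wall above $b'$, and fact 2 applies again.

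The second statement also holds for the image $\Lambda^+$ of $\Lambda$ under the kick $J\to J+f(x)$. Here we use stable curves, which are cut only by later kicks.

Now let $\Delta>0$, and ignore arbitrarily small losses of height. If $\Lambda$ reaches $b$ from the left, then $\Lambda^+$ reaches $b+\Delta/2$ from the left, and hence from the right. Undoing the kick on the right, $\Lambda$ reaches $b+\Delta$ from the right, and hence from the left. Repetition contradicts the boundedness of $\mathcal S$. For $\Delta<0$, exchange left and right. This proves (b).

### C. Transport in momentum

*Accelerating orbits.* Let $\Delta>0$ and $M=\sqrt{KR(KR+4)}$. For $|\delta|\le\Delta/4M$ we have $2\pi R|\delta|\le\frac12$ and $|\delta|\le\frac14$.

Move the wall to $\delta$. That is, let $f_\delta$ be the periodic function given on $[\delta,1+\delta)$ by the sine formula for $f$. It agrees with $f$ except between the old and new walls, and $f_\delta'\le KR$ away from the new wall. Its mean and its downward jump are

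$$\Delta\frac{\sin2\pi R\delta}{2\pi R}\qquad\text{and}\qquad D=\Delta\cos2\pi R\delta>\frac\Delta2 .$$

Since $\frac12\sin\frac12>\frac15$, the means cover the interval $[-\Delta^2/5M,\Delta^2/5M]$.

Choose $\delta_n$ so that $f_{\delta_n}$ has mean $c_{n+1}-c_n$. Let $W_n$ be a periodic primitive of $f_{\delta_n}-(c_{n+1}-c_n)$, and minimize

$$\sum_n\Big[\tfrac12(x_n-x_{n-1}-c_n)^2+W_n(x_n)\Big]$$

on a finite range of $n$ with free ends. Shifting all $x_j$ with $j\ge n$ by an integer changes only one term. Hence $J_n=x_n-x_{n-1}$ satisfies $|J_n-c_n|\le\frac12$.

Normalize $x_0\in[0,1)$ and let the range grow. A subsequence converges to a configuration that is minimal under all finitely supported changes, and hence under exponentially decaying ones.

The corners of $W_n$ are concave, so no $x_n$ sits at a corner. Stationarity then gives $J_{n+1}-J_n=f_{\delta_n}(x_n)$.

Suppose $x_j$ is at distance $r$ from a corner of $W_j$. Displace each $x_n$ by $s\varrho^{|n-j|}$, in the direction that takes $x_j$ towards that corner. Here $\varrho<1$ solves $\varrho+1/\varrho=2+KR$.

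The linear terms cancel by stationarity. Since $f_\delta'\le KR$, the quadratic terms are at most $\frac12s^2(1/\varrho-\varrho)=\frac12Ms^2$. Crossing the corner lowers the sum by at least a further $D(s-r)$, and other corners can only lower it more. Minimality gives

$$0\le\tfrac12Ms^2-D(s-r).$$

Taking $s=D/M$ yields $r\ge D/2M>|\delta_j|$.

So no $x_j$ lies between the old and new walls, and $f_{\delta_j}(x_j)=f(x_j)$. The configuration is an orbit of (1), which proves Theorem 2(b).

*The speed limit.* Only finitely many points of the orbit will matter. We may therefore replace $f$ by a smooth periodic force that agrees with it at those points, has zero mean, and has total variation at most $\mathcal V$ per period.

Put $Q=\lfloor(2400\mathcal V)^{-1/2}\rfloor$. If $Q=0$, the claim follows from $|f|\le\mathcal V$. Otherwise take a reduced $p/q$ with $Q<q\le2Q$, so that $q^2\mathcal V\le1/600$.

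By Aubry–Mather theory [13], there is a periodic configuration of type $p/q$ whose translates are strictly ordered. List them in increasing order as $X^i$, $i\in\mathbb Z$, and write $\nabla X_n=X_n-X_{n-1}$.

As $n$ runs over a period, the intervals $[X_n^i,X_n^{i+1})$ tile the circle. Their lengths $\gamma_n$ therefore sum to 1, and the absolute values of their second differences sum to at most $\mathcal V$. It follows that

$$|\nabla\gamma_n|\le\mathcal V,\qquad\frac1{2q}\le\gamma_n\le\frac2q .$$

Also $|\nabla X^i_n-p/q|\le q\mathcal V$.

For the given orbit, define $i_n$ by $X_n^{i_n}\le x_n<X_n^{i_n+1}$, and put $B_n=J_n-\nabla X_n^{i_n}$. One step gives $|i_{n+1}-i_n|\le6+2q|B_n|$. Hence

$$|B_{n+1}-B_n|\le\mathcal V(1+|i_{n+1}-i_n|)\le7\mathcal V+\tfrac12|B_n| .$$

Suppose $p/q$ lies between $J_0$ and $J_L$, at distance more than $2Q\mathcal V$ from both. Then $B_n$ changes sign, so $|B_n|\le14\mathcal V$ at some time $n=n(p/q)<L$.

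With this $n$, put $i=i_n$ and $D_j=x_j-X_j^i$ for $n\le j\le n+6Q$. As long as $|D_j|\le3/q$, the point $x_j$ lies in $[X_j^{i-6},X_j^{i+6}]$. These intervals cover the circle 12 times per period. Therefore

$$|\nabla D_j|\le14\mathcal V+72\mathcal V\le100\mathcal V,\qquad|D_j|\le2/q+600q\mathcal V\le3/q .$$

By induction these bounds hold throughout the range, and so

$$|x_{j+q}-x_j-p|\le100q\mathcal V,\qquad n\le j\le n+4Q.\tag{12}$$

Suppose two distinct fractions $p/q$ and $p'/q'$ had times $n\le n'\le n+Q$. Insert (12) for both into the identity

$$\sum_{j=n'}^{n'+q'-1}(x_{j+q}-x_j)=\sum_{j=n'}^{n'+q-1}(x_{j+q'}-x_j).$$

This gives $1\le|pq'-p'q|\le200qq'\mathcal V\le\frac13$, which is impossible. The times $n(p/q)$ are thus more than $Q$ apart.

The Farey fractions of order $Q$ have discrepancy $O(1/Q)$ [14]. So an interval of length $\ell$ contains at least $cQ^2\ell-CQ$ reduced fractions with $Q<q\le2Q$, for absolute constants $c,C>0$. Taking $\ell=|J_L-J_0|-4Q\mathcal V$, we obtain

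$$|J_L-J_0|\le C'(Q^{-1}+LQ^{-3}),$$

which is Theorem 2(a). The proof used only the zero mean and the total variation of the force.

Several questions remain open here. We have not determined the motion in the part of the strip outside the islands found above, nor whether unbounded orbits exist when $\Delta<0$. Part (c) also excludes the degenerate tori with $\beta=0$. For $\Delta>0$, escaping orbits may later enter resonances where the cone condition fails, so our results do not establish a positive infinite-time exponent on a set of positive area.
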